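\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\renewcommand{\O}{\Omega}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\gr}[1]{\langle #1\rangle}

\begin{document}

\title[Regional fractional Laplacians]{Regional fractional Laplacians: A short proof of boundary regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Fall's boundary estimates for the equation $\Ds_\O w=f$ with $f\in L^p(\O)$. It covers the $C^{2s-N/p}$ estimates for the Neumann problem and the estimates of $w/\delta^{2s-1}$ for the Dirichlet problem, under the original assumptions and with the original uniformity in $s$. The main point is that a Neumann solution on the half-line has zero flux. Integrating the flux against the derivative of the solution, with an explicit weight, gives a sum of squares, and this classifies the solutions without any regularity theory. One compactness lemma and one iteration then give the interior, Neumann and Dirichlet estimates together.
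\end{abstract}

\maketitle

\section{Introduction}

Let $\O\subset\R^N$ be open and $s\in(0,1)$. The regional fractional Laplacian
$$
\Ds_\O w(x)=c_{N,s}\,p.v.\int_\O\frac{w(x)-w(y)}{|x-y|^{N+2s}}\,dy,
\qquad c_{N,s}=\frac{s4^s\Gamma(\frac N2+s)}{\pi^{N/2}\Gamma(1-s)},
$$
arises from stable processes whose jumps out of $\O$ are suppressed \cite{BBC}. Its bilinear form is
$$
\cC_\O(u,v)=\frac{c_{N,s}}2\int_{\O\times\O}\frac{(u(x)-u(y))(v(x)-v(y))}{|x-y|^{N+2s}}\,dxdy .
$$
Given $f\in L^p(\O)$, the Neumann problem asks for $u\in H^s_{loc}(\ov\O)\cap L^2(\O)$ with
\begin{equation}\label{eq:N}
\cC_\O(u,\vp)=\int_\O f\vp\,dx\qquad\text{for all }\vp\in C^1_c(\ov\O).
\end{equation}
For $s>1/2$, the Dirichlet problem asks for $v\in H^s_0(\O)$ with
\begin{equation}\label{eq:D}
\cC_\O(v,\vp)=\int_\O f\vp\,dx\qquad\text{for all }\vp\in C^1_c(\O).
\end{equation}

The boundary decay of solutions to \eqref{eq:D} was found by potential theory \cite{BBC,CK}. Audrito, Felipe-Navarro and Ros-Oton \cite{AFR} proved that solutions to \eqref{eq:N} are H\"older continuous up to the boundary. The sharp estimates for $f\in L^p$ are due to Fall \cite{F}, and the Schauder theory of Fall and Ros-Oton \cite{FR} is built on them.

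The four theorems below are Theorems 1.1--1.4 of \cite{F}, and our purpose is to give a simpler proof of them. Throughout, $\O'\subset\subset\ov\O$ and $1\le p<\infty$. The exponent $p$ is finite in the proofs of \cite{F} as well; for bounded $f$ the results apply with an arbitrarily small loss, as recalled in \cite[Section 1]{FR}.

\subsection{The Neumann case}

\begin{theorem}\label{th:1}
Let $0<s_0\le s<1$, $p>\frac N{2s_0}$ and $\e\in(0,1)$. If $\O$ is of class $C^1$ and $u$ solves \eqref{eq:N}, then
$$
\|u\|_{C^{\min(2s-N/p,\,1-\e)}(\O')}\le C\big(\|u\|_{L^2(\O)}+\|f\|_{L^p(\O)}\big),
$$
with $C=C(N,s_0,p,\e,\O,\O')$.
\end{theorem}

\begin{theorem}\label{th:2}
Let $2s-N/p>1$, $\beta>0$ and $\sigma=\min(2s-N/p-1,\beta)$. If $\O$ is of class $C^{1,\beta}$ and $u$ solves \eqref{eq:N}, then $u\in C^{1,\sigma}_{loc}(\ov\O)$ and
$$
\|\nabla u\|_{C^\sigma(\O')}\le C\big(\|u\|_{L^2(\O)}+\|f\|_{L^p(\O)}\big),
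$$
with $C=C(N,s,p,\beta,\O,\O')$. Furthermore $\de_\nu u=0$ on $\de\O$, where $\nu$ is the interior unit normal.
\end{theorem}

\subsection{The Dirichlet case}
Let $\delta$ be a positive Lipschitz function on $\O$ which equals $\mathrm{dist}(\cdot,\de\O)$ near $\de\O$.

\begin{theorem}\label{th:3}
Let $1/2<s_0\le s<1$, $p>\frac N{2s_0}$ and $\e\in(0,2s_0-1)$. If $\O$ is of class $C^1$ and $v$ solves \eqref{eq:D}, then
$$
\|v\|_{C^{\min(2s-N/p,\,2s-1-\e)}(\O')}\le C\big(\|v\|_{L^2(\O)}+\|f\|_{L^p(\O)}\big),
$$
with $C=C(N,s_0,p,\e,\O,\O')$.
\end{theorem}

\begin{theorem}\label{th:4}
Let $s>1/2$, let $\O$ be of class $C^{1,\beta}$ with $\beta>0$, and let $v$ solve \eqref{eq:D}. The following hold with $C=C(N,s,p,\beta,\O,\O')$.
\begin{itemize}
\item[(i)] If $p>N$ and $\sigma=\min(1-N/p,\beta)$, then
$$
\|v\|_{C^{2s-1}(\O')}+\|v/\delta^{2s-1}\|_{C^\sigma(\O')}\le C\big(\|v\|_{L^2(\O)}+\|f\|_{L^p(\O)}\big).
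$$
\item[(ii)] If $2s-N/p>1$ and $\sigma=\min(2s-N/p-1,\beta)$, then
$$
\|\delta^{2-2s}\nabla v\|_{C^\sigma(\O')}\le C\big(\|v\|_{L^2(\O)}+\|f\|_{L^p(\O)}\big),
$$
and $\delta^{2-2s}\nabla v=(2s-1)(v/\delta^{2s-1})\,\nu$ on $\de\O$.
\end{itemize}
\end{theorem}

In \cite{F}, part (ii) is stated for $\beta>2s-1$, in which case $\sigma=2s-N/p-1$.

\medskip
As in \cite{F,AFR}, and earlier in \cite{S,RS16}, the estimates are deduced by compactness from a Liouville theorem in the half-space. The flattening map and the model solutions that we subtract are those of \cite{F}. We simplify both halves of this scheme.

The proof of the Liouville theorem in \cite{F} uses a boundary De Giorgi estimate, the Caffarelli--Silvestre extension, the sharp fractional Hardy inequality and a spectral gap on the half-circle. It also takes from \cite{G,AFR} that $x^{2s-1}$ is not a Neumann solution, and from \cite{BBC,CK} the boundary decay of Dirichlet solutions. Dipierro, Ros-Oton, Valdinoci and Weidner \cite{DRVW} point out another route to the one dimensional step. It goes through a distributional Mellin transform, starts from locally bounded solutions, and requires locating the complex zeros of a symbol.

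None of these tools is needed here. Tangential differences and the Caccioppoli inequality reduce the problem to the half-line, where one integration by parts settles it (Lemma \ref{lem:key}). We have not found this argument in the literature, but it has two antecedents. In logarithmic variables our kernel becomes a positive mixture of exponentials, which is the structure exploited for meromorphic L\'evy processes in \cite{KKP}, and our weight becomes an exponential weight of Agmon type \cite{A}.

On curved domains, \cite{F} uses four blow up arguments and interior estimates for variable kernels. We use one approximation lemma and one iteration, in the manner of Caffarelli \cite{C} and Caffarelli--Silvestre \cite{CS}, and these give the interior estimates too. We take for granted only basic facts on Sobolev spaces (density, traces and embeddings, see \cite{Gr}), the reflection principle and Liouville theorem for harmonic functions, and Campanato's description of H\"older spaces.

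Section \ref{s:not} fixes the notation and Section \ref{s:en} contains two energy estimates. The Liouville theorem is proved in Section \ref{s:L}, the local estimates in Section \ref{s:reg}, and the four theorems in Section \ref{s:main}.

\section{Notations}\label{s:not}

We fix $s_0\in(0,1)$ and $p>\frac N{2s_0}$, and let $s\in[s_0,1)$. We write $x=(x',x_N)$, $B_R=B_R(0)$ and
$$
k(x)=c_{N,s}|x|^{-N-2s},\qquad \cC_\O(u)=\cC_\O(u,u),\qquad \|u\|_\O^2=\cC_\O(u)+\|u\|^2_{L^2(\O)} .
$$
Since $c_{N,s}\le C(N)s(1-s)$, we have
\begin{equation}\label{eq:k}
\int_{\R^N}\min(1,|x|^2/R^2)\,k(x)\,dx\le C(N)R^{-2s}.
\end{equation}
Fix $\chi\in C_c^\infty(B_2)$ with $0\le\chi\le1$ and $\chi=1$ on $B_1$, and put $\chi_R=\chi(\cdot/R)$. By \eqref{eq:k}, $\|\chi_Ru\|_\O\le C(N)\|u\|_\O$ for $R\ge1$.

We treat the interior, Neumann and Dirichlet cases at once. Each has a model domain $\HH$, an energy space $V(\O)$, an exponent $m$ and a space $\cP$ of model functions on $\R^N$:
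$$
\begin{array}{c|cccc}
 &\HH&V(\O)&m&P\in\cP\\ \hline
\text{(I)}&\R^N&H^s(\O)&1&a+b\cdot x\\
\text{(N)}&\{x_N>0\}&H^s(\O)&1&a+b\cdot x'\\
\text{(D)}&\{x_N>0\}&H^s_0(\O)&2s-1&b\,(x_N)_+^{m}
\end{array}
$$
In case (D) we assume $s_0>1/2$ and set $a=0$; recall that $H^s_0$ is then the kernel of the trace. Put $|P|=|a|+|b|$. Let $\cP_\gamma=\cP$ if $\gamma\ge m$, and $\cP_\gamma=\{P\in\cP:b=0\}$ if $\gamma<m$. A vector $h$ is \emph{tangential} if $\HH+h=\HH$.

The model functions have locally finite energy:
\begin{equation}\label{eq:Pen}
\cC_{\HH\cap B_R}(P)\le C(N,s_0,R)|P|^2 .
\end{equation}
For affine functions this follows from \eqref{eq:k}. In case (D), use
\begin{equation}\label{eq:pow}
|t^m-r_+^m|\le t^{m-\lambda}|t-r|^\lambda\qquad(t>0,\ r\in\R,\ m\le\lambda\le1)
\end{equation}
with $\lambda=\min(1,s+\frac{2s_0-1}4)$. Then $\frac{1-s}{\lambda-s}\le C(s_0)$ and $2(m-\lambda)\ge s_0-\frac32>-1$, which gives \eqref{eq:Pen}.

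For $u\in H^s(\HH)$, let $\ov u$ be its even extension in $x_N$, with $\ov u=u$ in case (I). Reflecting one of two points of a half-space increases their distance. Hence, by Plancherel's theorem,
\begin{equation}\label{eq:Four}
\int_{\R^N}|\xi|^{2s}|\mathcal F\ov u(\xi)|^2\,d\xi=\cC_{\R^N}(\ov u)\le4\,\cC_\HH(u).
\end{equation}

For $\e\in(0,\frac14]$, we say that $\O$ is \emph{$\e$-flat in $B_R$} if
$$
\O\cap B_R=\Phi^{-1}(\HH)\cap B_R,\qquad \Phi(x)=(x',x_N-\psi(x')),
$$
for some $\psi\in C^1(\R^{N-1})$ with $\psi(0)=0$ and $|\nabla\psi|\le\e$. In case (I) we take $\psi=0$, and the condition means $B_R\subset\O$. The map $\Phi$ preserves measure, and $\Phi(\O)$ agrees with $\HH$ in $B_{R/2}$. The kernels $k(\Phi(x)-\Phi(y))$ and $k(x-y)$ are comparable, and
\begin{equation}\label{eq:ker}
|k(\Phi(x)-\Phi(y))-k(x-y)|\le C(N)\,k(x-y)\sup_{[x',y']}|\nabla\psi| .
\end{equation}

A \emph{test function in $B_r$} is an element of $V(\O)$ which vanishes outside a compact subset of $B_r$. If $\O$ is $\frac14$-flat in $B_{4r}$ and $r\ge1$, such a function satisfies
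\begin{equation}\label{eq:Sob}
\|\vp\circ\Phi^{-1}\|_\HH\le C(N)\|\vp\|_\O,\qquad \|\vp\|_{L^{p'}(\O)}\le C(N,s_0,p,r)\|\vp\|_\O .
\end{equation}
The first bound follows from the comparability of the kernels and \eqref{eq:k}. The second then follows from \eqref{eq:Four} and the Sobolev embedding of $H^{s_0}(\R^N)$, because $\frac1p\le1$ and $\frac1p<\frac{2s_0}N$ imply $\frac1p<\frac12+\frac{s_0}N$.

A function $w$ is \emph{admissible in $B_r$} if $\zeta w\in V(\O)$ for all $\zeta\in C_c^\infty(B_r)$ and $\int_\O|w|(1+|x|)^{-N-2s}dx<\infty$. It \emph{solves $\Ds_\O w=f$ in $B_r$} if, in addition, $\cC_\O(w,\vp)=\int_\O f\vp$ for all test functions in $B_r$. By density and the Sobolev embedding, \eqref{eq:N} and \eqref{eq:D} give solutions in this sense, in cases (N) and (D) respectively. When $B_r\subset\O$, the three cases give the same notion.

An \emph{entire solution} solves $\Ds_\HH w=0$ in every ball. By density it suffices to check this equation on the class $\cT$, defined as $C_c^\infty(\HH)$ in cases (I) and (D), and as the set of functions in $C^\infty_c(\R^N)$ that are even in $x_N$ in case (N). For the density in case (N), mollify the even extension.

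\section{A priori energy estimates}\label{s:en}

For $\kappa\in\R$, we measure the growth of a function on $\O$ by
$$
\gr w_\kappa=\sup_{R\ge1}R^{-N/2-\kappa}\|w\|_{L^2(\O\cap B_R)} .
$$
Let $\sigma\in[0,1]$ and $\kappa+\sigma<2s$. In this section, constants depend on $N$ and on a lower bound for $2s-\kappa-\sigma$. Summing over dyadic annuli gives
\begin{equation}\label{eq:tail}
\int_{\O\setminus B_R}|w(y)||y|^{\sigma-N-2s}\,dy\le C\gr w_\kappa R^{\kappa+\sigma-2s}\qquad\text{for }R\ge1 .
\end{equation}

\begin{lemma}\label{lem:en}
Let $R\ge1$ and let $w$ be admissible in $B_{4R}$, with $\gr w_\kappa\le1$. Then
\begin{equation}\label{eq:Cac}
\cC_\O(\chi_Rw)\le\cC_\O(w,\chi_R^2w)+CR^{N+2\kappa-2s}.
\end{equation}
Moreover, every test function $\vp$ in $B_R$ satisfies
\begin{multline}\label{eq:abs}
\int_{\O\times\O}(|x|+|y|)^\sigma|w(x)-w(y)||\vp(x)-\vp(y)|k(x-y)\,dxdy\\
\le C(R)\big(1+\cC_{\O\cap B_{2R}}(w)^{1/2}\big)\|\vp\|_\O .
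\end{multline}
\end{lemma}

\begin{proof}
Expanding the products, we find
$$
\cC_\O(\chi_Rw)-\cC_\O(w,\chi_R^2w)=\frac12\int_{\O\times\O}w(x)w(y)(\chi_R(x)-\chi_R(y))^2k(x-y)\,dxdy .
$$
By \eqref{eq:k}, the pairs in $B_{4R}\times B_{4R}$ contribute at most $CR^{-2s}\|w\|^2_{L^2(\O\cap B_{4R})}$. Any other contributing pair has one point in $B_{2R}$ and one outside $B_{4R}$. By \eqref{eq:tail}, these give at most $CR^{\kappa-2s}\|w\|_{L^1(\O\cap B_{2R})}$. This proves \eqref{eq:Cac}.

For \eqref{eq:abs}, use the Cauchy--Schwarz inequality on $B_{2R}\times B_{2R}$. Any other contributing pair has one point in $B_R$ and one outside $B_{2R}$, and \eqref{eq:tail} applies again.
\end{proof}

\section{Liouville theorem}\label{s:L}

\begin{theorem}\label{th:L}
Let $0\le\kappa<2s$. In each of the three cases, the entire solutions with $\gr w_\kappa<\infty$ are exactly the elements of $\cP_\kappa$.
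\end{theorem}

\subsection{The one dimensional problem}
The flux of a function $w$ on $(0,\infty)$ through the point $t$ is
$$
\int_0^t\!\int_t^\infty\frac{w(y)-w(x)}{(y-x)^{1+2s}}\,dydx .
$$
Writing $w(y)-w(x)=\int_x^yw'$, we are led to the operator
$$
Tg(t)=\int_0^\infty G(t,r)g(r)\,dr,\qquad G(t,r)=\int_0^{\min(t,r)}\!\!\int_{\max(t,r)}^\infty\frac{dy\,dx}{(y-x)^{1+2s}} ,
$$
in terms of which the flux is $Tw'$. The Taylor coefficients of $(1-z)^{-1-2s}$ are positive. Expanding in $z=x/y$ and integrating, we get
\begin{equation}\label{eq:series}
G(t,r)=\sum_{j\ge1}c_j\min(t,r)^j\max(t,r)^{1-2s-j},\qquad c_j>0 .
\end{equation}
Thus $G(1,r)$ is $O(r)$ at $0$ and $O(r^{-2s})$ at infinity. It is integrable near $r=1$, because $\int_0^1\int_1^\infty\min(1,y-x)(y-x)^{-1-2s}dydx<\infty$. By homogeneity,
\begin{equation}\label{eq:Tpow}
T(r^{\lambda-1})=C_\lambda t^{\lambda+1-2s}\quad\text{with }0<C_\lambda<\infty,\qquad\text{for }-1<\lambda<2s .
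\end{equation}
Put $\omega(t)=t^{-1/2}+t^\kappa$, where $0\le\kappa<2s$. The next lemma is the heart of the proof.

\begin{lemma}\label{lem:key}
Let $g\in C(0,\infty)$ satisfy $|tg(t)|\le C\omega(t)$. If $Tg=0$ a.e., then $g=0$.
\end{lemma}

\begin{proof}
For $j\ge1$, set $n_j=2j+2s-1$ and
$$
X_j(t)=\int_0^tr^jg(r)\,dr,\qquad Y_j(t)=\int_t^\infty r^{1-2s-j}g(r)\,dr .
$$
By \eqref{eq:series}, $Tg=\sum_jc_j(t^{1-2s-j}X_j+t^jY_j)$. Since $g=t^{-j}X_j'=-t^{j+2s-1}Y_j'$, we obtain
\begin{equation}\label{eq:sq}
2g\,Tg=\sum_{j\ge1}c_j\big(t^{-n_j}(X_j^2)'-t^{n_j}(Y_j^2)'\big).
\end{equation}
We integrate this identity against the weight
$$
\rho(t)=\min(t,1/t)^{1+2s}.
$$
The function $E=t^{1-2s}\omega^2\rho$ is $O(t)$ at $0$ and $O(t^{2\kappa-4s})$ at infinity. By \eqref{eq:Tpow}, $\int\rho|g|\,T|g|\,dt\le C\int E\,\frac{dt}t<\infty$, so we may integrate \eqref{eq:sq} term by term. Also $|X_j|\le Ct^j\omega$ and $|Y_j|\le Ct^{1-2s-j}\omega$. Hence $\rho\,(t^{-n_j}X_j^2+t^{n_j}Y_j^2)\le CE$, and integration by parts produces no boundary terms. Therefore
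$$
0=\sum_{j\ge1}c_j\int_0^\infty\Big(-(t^{-n_j}\rho)'\,X_j^2+(t^{n_j}\rho)'\,Y_j^2\Big)dt .
$$
As $n_j\ge1+2s$, the function $t^{-n_j}\rho$ is nonincreasing and $t^{n_j}\rho$ is nondecreasing. So all the terms are nonnegative, and they all vanish. Since $(t^{-n_2}\rho)'<0$ for $t\ne1$, we get $X_2=0$, and so $g=0$.
\end{proof}

\begin{proposition}\label{prop:1D}
The entire solutions which depend only on $x_N$ and satisfy $\gr w_\kappa<\infty$ for some $\kappa<2s$ are the constants in case {\rm(N)}, and the multiples of $x_N^{2s-1}$ in case {\rm(D)}.
\end{proposition}

\begin{proof}
We may assume $\kappa\ge\max(0,2s-1)$. As a function of one variable, $w$ satisfies $\|w\|_{L^2(0,R)}\le CR^{1/2+\kappa}$ for $R\ge1$. Dilations preserve entire solutions. Hence, for $\zeta\in C_c^\infty(\frac12,2)$, the average
$$
w_\zeta(t)=\int w(\lambda t)\zeta(\lambda)\,d\lambda
$$
is an entire solution. It is smooth on $(0,\infty)$, and
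$$
|tw_\zeta'(t)|=\Big|\int w(\lambda t)(\lambda\zeta(\lambda))'\,d\lambda\Big|\le Ct^{-1/2}\|w\|_{L^2(0,2t)}\le C\omega(t).
$$
Since $w$ is a limit of such averages in $L^2_{loc}$, it suffices to consider $w$ smooth on $(0,\infty)$ with $|tw'|\le C\omega$.

Let $\vp\in C_c^\infty(\R^N)$ be such that $\phi(t)=\int\vp(x',t)\,dx'$ is constant near $t=0$. We integrate out the tangential variables and use Fubini's theorem, which \eqref{eq:Tpow} justifies. With some $c>0$, this gives
$$
\cC_\HH(w,\vp)=c\int_{0<x<y}\frac{(w(y)-w(x))(\phi(y)-\phi(x))}{(y-x)^{1+2s}}\,dxdy=c\int_0^\infty\phi'\;Tw'\,dt .
$$

In case (N), $\phi'$ can be any element of $C_c^\infty(0,\infty)$. So $Tw'=0$, and $w$ is constant by Lemma \ref{lem:key}.

In case (D), $\phi$ ranges over $C_c^\infty(0,\infty)$, and the equation says exactly that $Tw'$ is constant. By \eqref{eq:Tpow}, the flux of $t^{2s-1}$ is a positive constant. With \eqref{eq:Pen}, this shows that $x_N^{2s-1}$ is an entire solution. It also shows that $w-bt^{2s-1}$ has zero flux for some $b$. By Lemma \ref{lem:key} this function is constant, and its trace is zero.
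\end{proof}

\subsection{Proof of Theorem \ref{th:L} (completed)}
Let $2s>1$ and let $b$ be tangential. By symmetry, $\int_{\HH\setminus B_t(x)}b\cdot(x-y)k(x-y)\,dy=0$ for all $x\in\HH$ and $t>0$. Multiplying by $\vp(x)$, integrating and letting $t\to0$, we see that $b\cdot x$ is an entire solution. Together with Proposition \ref{prop:1D}, this shows that all elements of $\cP_\kappa$ are entire solutions.

Conversely, let $w$ be an entire solution with $\gr w_\kappa<\infty$, and let $h$ be tangential with $|h|\le1$. Then $w_h=w(\cdot+h)-w$ is an entire solution. By \eqref{eq:Four}, the bound $|e^{ih\cdot\xi}-1|\le2|\xi|^s$ and \eqref{eq:Cac},
$$
\|w_h\|_{L^2(\HH\cap B_R)}\le\|(\chi_{2R}w)_h\|_{L^2(\HH)}\le C\,\cC_\HH(\chi_{2R}w)^{1/2}\le CR^{N/2+\kappa-s}
$$
for $R\ge1$. Thus each difference lowers the growth exponent by $s$. After finitely many steps the exponent is below $-N/2$, so all tangential differences of some fixed order vanish. Hence $w$ is a polynomial in the tangential variables. In case (I) its degree is at most $\kappa$, and we are done.

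In the other cases, if $w\neq0$, write $w=\sum_{|\alpha|\le\ell}(x')^\alpha w_\alpha(x_N)$ with $\ell$ minimal. For $|\alpha|=\ell$, the coefficient $w_\alpha$ is a multiple of an iterated difference of $w$. By Proposition \ref{prop:1D}, it is constant in case (N) and a multiple of $x_N^{2s-1}$ in case (D). The equivalence of norms on polynomials of degree at most $\ell$ gives
$$
R^\ell\|w_\alpha\|_{L^2(0,R)}\le CR^{-(N-1)/2}\|w\|_{L^2(\HH\cap B_{2R})}\le CR^{1/2+\kappa}.
$$
In case (D) this forces $\ell+2s-1\le\kappa$, so $\ell=0$ and $w\in\cP_\kappa$. In case (N) it forces $\ell\le\kappa<2$, so $w=w_0(x_N)+b\cdot x'$, with $b=0$ unless $\kappa\ge1$. Then $w_0$ is an entire solution too, hence a constant. \qed

\section{Regularity estimates on open sets}\label{s:reg}

Fix $\mu\in(0,\frac N{2p}]$. We consider exponents $\gamma$ with
\begin{equation}\label{eq:gam}
\mu\le\gamma\le2s-N/p,\qquad|\gamma-m|\ge2\mu ,
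\end{equation}
and we put $\kappa=\gamma+\mu$. Then $\kappa\le2s-\mu$, $|\kappa-m|\ge\mu$ and $\cP_\kappa=\cP_\gamma$. When $\gamma>m$ we write $\sigma=\gamma-m\in(0,1)$. In this section, constants depend only on $N,s_0,p,\mu$ and on the arguments displayed. In particular they do not depend on $s$ or $\gamma$.

\begin{proposition}\label{prop:exp}
There exist $\e_0,C>0$ with the following property. Let $\O$ be $\e_0$-flat in $B_1$, with $|\nabla\psi(x')|\le|x'|^\sigma$ if $\gamma>m$. Let $w$ solve $\Ds_\O w=f$ in $B_1$, with $\|w\|_{L^2(\O)}+\|f\|_{L^p(\O\cap B_1)}\le1$. Then there is $P\in\cP_\gamma$ with $|P|\le C$ and
$$
\|w-P\circ\Phi\|_{L^2(\O\cap B_r)}\le Cr^{N/2+\gamma}\qquad\text{for all }r>0 .
$$
\end{proposition}

\subsection{Approximation and iteration}
We first show that almost solutions are close to model functions.

\begin{lemma}\label{lem:app}
There is $C_0=C_0(N)$ such that, for every $\eta>0$, the following holds for some $\e\in(0,\frac14]$. Let $\O$ be $\e$-flat in $B_{1/\e}$ and let $w$ be admissible in $B_{1/\e}$. Suppose that $\gr w_\kappa\le1$ and that $|\cC_\O(w,\vp)|\le\e\|\vp\|_\O$ for all test functions in $B_{1/\e}$. Then there is $P\in\cP_\gamma$ with
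$$
|P|\le C_0,\qquad\|w-P\circ\Phi\|_{L^2(\O\cap B_1)}\le\eta .
$$
\end{lemma}

\begin{proof}
Choose $C_0$ so that $|P|\le C_0\|P\|_{L^2(\HH\cap B_1)}$ for all model functions, uniformly in $m\in(0,1]$. Suppose that, for some $\eta$, the claim fails for each $\e=1/n$, with data $s_n,\kappa_n,\O_n,\Phi_n,w_n$. We may assume that $s_n\to s\in[s_0,1]$ and $\kappa_n\to\kappa$. Put $U_n=\Phi_n(\O_n)$ and $W_n=w_n\circ\Phi_n^{-1}$. The forms on $\O_n$ and $U_n$ are those of order $s_n$.

\emph{Step 1: compactness.} Fix $R\ge1$. For large $n$, \eqref{eq:Cac} gives $\|\chi_Rw_n\|_{\O_n}^2\le\frac Cn\|\chi_Rw_n\|_{\O_n}+C(R)$, so that
\begin{equation}\label{eq:bd}
\|\chi_Rw_n\|_{\O_n}\le C(R).
\end{equation}
By \eqref{eq:Sob} and \eqref{eq:Four}, $W_n$ is bounded in $H^{s_0}_{loc}(\ov\HH)$. A subsequence converges to some $W$, weakly in this space and strongly in $L^2_{loc}(\ov\HH)$, and $\gr W_\kappa\le1$. Fatou's lemma in \eqref{eq:Four} gives $W\in H^s_{loc}(\ov\HH)$, also when $s=1$. In case (D) the trace of $W$ is zero, because the trace is continuous on $H^{s_0}$.

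\emph{Step 2: the limit equation.} Let $\vp\in\cT$ be supported in $B_R$. By \eqref{eq:ker}, \eqref{eq:bd} and \eqref{eq:abs} with $\sigma=0$,
\begin{equation}\label{eq:lim}
\cC_{U_n}(W_n,\vp)=\cC_{\O_n}(w_n,\vp\circ\Phi_n)+O(1/n)\to0 .
\end{equation}
We claim that, for large $n$, all $x\in U_n$ and all $t\in(0,1)$,
\begin{equation}\label{eq:Lphi}
\Big|c_{N,s_n}\int_{U_n\setminus B_t(x)}\frac{\vp(x)-\vp(y)}{|x-y|^{N+2s_n}}\,dy\Big|\le\frac{C(\vp)}{(1+|x|)^{N+2s_n}} .
\end{equation}
This is clear for $|x|\ge2R$. For $|x|<2R$, the sets $U_n$ and $\HH$ agree in $B_1(x)$. By \eqref{eq:k}, we need only consider the linear term of the Taylor expansion of $\vp$ in that ball. Its tangential part integrates to zero by symmetry. Its normal part, in cases (N) and (D), integrates to zero over $t<|y-x|<x_N$. On $|y-x|\ge x_N$ it is $O(|y-x|^2)$, because $|\de_N\vp(x)|\le C(\vp)x_N$. This proves \eqref{eq:Lphi}.

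By Fubini's theorem and $t\to0$, we now have $\cC_{U_n}(W_n,\vp)=\int_{U_n}W_n(-\Delta)^{s_n}_{U_n}\vp$. For $x\in\HH$,
$$
(-\Delta)^{s_n}_{U_n}\vp(x)=(-\Delta)^{s_n}\vp(x)-c_{N,s_n}\int_{\R^N\setminus U_n}\frac{\vp(x)-\vp(y)}{|x-y|^{N+2s_n}}\,dy\to L\vp(x),
$$
where $L=\Ds_\HH$ if $s<1$ and $L=-\Delta$ if $s=1$. Here we use the Fourier transform for the first term, and dominated convergence for the second, with $c_{N,s_n}\to0$ if $s=1$. By \eqref{eq:Lphi} and \eqref{eq:tail}, the region $|x|>R'$ contributes $O((R')^{-\mu})$ to the integral, uniformly in $n$. So \eqref{eq:lim} gives
$$
\int_\HH W\,L\vp\,dx=0\qquad\text{for all }\vp\in\cT .
$$

\emph{Step 3: conclusion.} If $s<1$, the same integration by parts on $\HH$ shows that $W$ is an entire solution, and $W\in\cP_\kappa$ by Theorem \ref{th:L}. If $s=1$, we extend $W$ evenly in case (N) and oddly in case (D). In all three cases we get a harmonic function on $\R^N$ with growth $\kappa<2$. So again $W\in\cP_\kappa$, with $m=1$.

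We have $|W|\le C_0$. Let $P_n$ be the model function for $s_n$ with the same coefficients as $W$. Since $|\kappa-m|\ge\mu$, it belongs to $\cP_{\kappa_n}$ for large $n$. Finally
$$
\|w_n-P_n\circ\Phi_n\|_{L^2(\O_n\cap B_1)}\le\|W_n-P_n\|_{L^2(\HH\cap B_2)}\to0,
$$
a contradiction.
\end{proof}

Conversely, model functions are almost solutions. This is needed only for Theorems \ref{th:2} and \ref{th:4}.

\begin{lemma}\label{lem:def}
Let $\gamma>m$, $R\ge1$ and $0<r\le\frac1{8R}$. Let $\O$ be $\frac14$-flat in $B_{1/r}$, with $|\nabla\psi(x')|\le(r|x'|)^\sigma$. Then, for $P\in\cP$ and every test function $\vp$ in $B_R$,
$$
|\cC_\O(P\circ\Phi,\vp)|\le C(R)\,|b|\,r^\sigma\|\vp\|_\O .
$$
\end{lemma}

\begin{proof}
We may assume $a=0$ and $|b|=1$. Put $U=\Phi(\O)$ and $\tilde\vp=\vp\circ\Phi^{-1}$. We have $\gr{P\circ\Phi}_m\le C$ and $m+\sigma\le2s-2\mu$. Hence \eqref{eq:ker}, \eqref{eq:abs} and \eqref{eq:Pen} give
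$$
|\cC_\O(P\circ\Phi,\vp)-\cC_U(P,\tilde\vp)|\le C(R)r^\sigma\|\vp\|_\O .
$$
Now $\cC_\HH(P,\tilde\vp)=0$ by Theorem \ref{th:L}, and $U$ agrees with $\HH$ in $B_{1/(2r)}$. Therefore
$$
|\cC_U(P,\tilde\vp)|\le\int_\HH|\tilde\vp(x)|\int_{|y|\ge\frac1{2r}}|P(x)-P(y)|k(x-y)\,dydx\le C(R)r^{2s-m}\|\vp\|_\O .
$$
Since $2s-m\ge\sigma$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exp}]
Choose $C_1=C_1(N)\ge2$ such that $1+\gr{Q\circ\Phi}_\kappa\le C_1$ whenever $Q\in\cP_\gamma$ and $|Q|\le C_0$. Put $\theta=C_1^{-1/\mu}$, and let $\e_0$ be given by Lemma \ref{lem:app} for $\eta=\theta^{N/2+2}$. With $r_0\le\e_0/8$ to be fixed below, set
$$
r_j=\theta^jr_0,\qquad M=r_0^{-N/2-\gamma},\qquad\O_j=\O/r_j,\qquad\Phi_j=\Phi(r_j\,\cdot)/r_j .
$$
Then $\O_j$ is $\e_0$-flat in $B_{1/r_j}$, with the map $\Phi_j$. We construct $Q_i\in\cP_\gamma$ with $|Q_i|\le C_0$ such that the functions
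$$
P_j=M\sum_{i<j}r_i^\gamma Q_i(\cdot/r_i),\qquad w_j=\frac{(w-P_j\circ\Phi)(r_j\,\cdot)}{Mr_j^\gamma}
$$
satisfy $\gr{w_j}_\kappa\le1$ on $\O_j$ for all $j\ge0$. For $j=0$ this holds by the choice of $M$.

Assume that it holds for some $j$. The coefficient $b_j$ of $P_j$ is zero if $\gamma<m$. If $\gamma>m$, it satisfies $|b_j|\le C_0M\sum_ir_i^\sigma\le CMr_0^\sigma$. By scaling, \eqref{eq:Sob} and Lemma \ref{lem:def}, every test function in $B_{1/\e_0}$ satisfies
$$
|\cC_{\O_j}(w_j,\vp)|\le C(\e_0)\,\frac{r_j^{2s-N/p}+|b_j|r_j^\gamma}{Mr_j^\gamma}\,\|\vp\|_{\O_j}\le C(\e_0)\,r_0^\mu\,\|\vp\|_{\O_j}.
$$
We fix $r_0$, independently of $j$, so that $C(\e_0)r_0^\mu\le\e_0$. Let $Q_j$ be given by Lemma \ref{lem:app} applied to $w_j$. Then
$$
\|w_j-Q_j\circ\Phi_j\|_{L^2(\O_j\cap B_R)}\le C_1R^{N/2+\kappa}\qquad\text{for all }R\ge\theta ,
$$
by the choice of $\eta$ when $R\le1$, and by the choice of $C_1$ when $R\ge1$. Since $w_{j+1}=\theta^{-\gamma}(w_j-Q_j\circ\Phi_j)(\theta\,\cdot)$, we obtain $\gr{w_{j+1}}_\kappa\le C_1\theta^{\kappa-\gamma}=1$. This completes the induction.

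Summing geometric series, we see that $P_j\to P\in\cP_\gamma$, with $|P|\le C$ and $|(P-P_j)\circ\Phi|\le Cr_j^\gamma$ in $B_{r_j}$. Together with $\|w_j\|_{L^2(\O_j\cap B_1)}\le1$, this proves the estimate for $r=r_j$, and hence for all $r\le r_0$. For $r\ge r_0$ it follows from $\|w\|_{L^2(\O)}\le1$ and $|P\circ\Phi|\le C(1+|x|)^\gamma$.
\end{proof}

\subsection{Estimates on interior balls}
Let $\tau$ be a second exponent, with
\begin{equation}\label{eq:tau}
\mu\le\tau\le2s-N/p,\qquad|\tau-1|\ge2\mu .
\end{equation}
For $\tau>1$, $C^\tau$ means $C^{1,\tau-1}$. We use Campanato's theorem \cite{Ca} in the following form. Suppose that for each $z\in B_{1/2}$ there is a polynomial $P_z$ of degree less than $\tau$, with coefficients bounded by $K$, such that $\|w-P_z\|_{L^2(B_{1/2}\cap B_r(z))}\le Kr^{N/2+\tau}$ for all $r>0$. Then $\|w\|_{C^\tau(B_{1/2})}\le CK$.

\begin{corollary}\label{cor:int}
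If $B_1\subset\O$ and $w$ solves $\Ds_\O w=f$ in $B_1$, then
$$
\|w\|_{C^\tau(B_{1/2})}\le C\Big(\|w\|_{L^2(B_1)}+\int_{\O\setminus B_1}\frac{|w(y)|}{|y|^{N+2s}}\,dy+\|f\|_{L^p(B_1)}\Big).
$$
\end{corollary}

\begin{proof}
The function $w1_{B_1}$ is a solution in $B_{3/4}$, with right hand side $f+\int_{\O\setminus B_1}w(y)k(\cdot-y)\,dy$. Apply Proposition \ref{prop:exp}, in case (I) and with $\gamma=\tau$, after rescaling each ball $B_{1/4}(z)$, $z\in B_{1/2}$. Then use Campanato's theorem.
\end{proof}

\begin{corollary}\label{cor:W}
In case {\rm(N)} or {\rm(D)}, let $\O$, $w$ and $P$ be as in Proposition \ref{prop:exp}. Let $z=de_N$ with $0<d\le\frac14$, and suppose that $B_d(z)\subset\O$. Then
$$
\|(w-P)(z+d\,\cdot)\|_{C^\tau(B_{1/4})}\le Cd^\gamma .
$$
\end{corollary}

\begin{proof}
Put $B=B_{d/2}(z)$. We apply Corollary \ref{cor:int} to $(w-P)(z+\frac d2\,\cdot)$ and sum its tail over dyadic annuli. Since $\gamma\le2s-N/p$, it suffices to show that
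\begin{gather}
\|w-P\|_{L^2(B)}\le Cd^{N/2+\gamma},\qquad\|w-P\|_{L^1(\O\cap B_r)}\le Cr^{N+\gamma}\quad(r>0),\label{eq:W1}\\
|\Ds_\O P|\le Cd^{\gamma-2s}\quad\text{in }B.\label{eq:W2}
\end{gather}
If $\gamma<m$, then $P$ is constant and these follow from Proposition \ref{prop:exp}. So let $\gamma>m$, and note that $|\psi(x')|\le\min(|x'|,|x'|^{1+\sigma})$.

By Proposition \ref{prop:exp}, \eqref{eq:W1} holds with $P\circ\Phi$ in place of $P$. In case (N) these two functions are equal. In case (D), \eqref{eq:pow} gives $|P\circ\Phi-P|\le Cx_N^{m-1}|\psi|\le Cd^\gamma$ in $B$. Moreover, by monotonicity, $\int_{-r}^r|(t-c)_+^m-t_+^m|\,dt\le|c|(2r)^m$ for $|c|\le r$. Hence $\|P\circ\Phi-P\|_{L^1(B_r)}\le Cr^{N+\gamma}$, and \eqref{eq:W1} follows.

For \eqref{eq:W2}, let $S$ be the symmetric difference of $\O$ and $\HH$. It does not meet $B_d(z)$, and $|S\cap B_r|\le Cr^{N+\sigma}$ for all $r>0$. In $\HH$, the function $P$ is smooth and $\Ds_\HH P=0$. So for $x\in B$,
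$$
|\Ds_\O P(x)|\le C\int_S|x-y|^{m-N-2s}\,dy\le C\sum_{j\ge0}(2^jd)^{m+\sigma-2s}\le Cd^{\gamma-2s}.
$$
This proves \eqref{eq:W2}.
\end{proof}

\section{Proof of the main results}\label{s:main}

We pass from interior balls to the boundary by a standard chaining argument; compare \cite{RS14}.

\begin{lemma}\label{lem:chain}
Let $\O$ be of class $C^1$, $x_0\in\de\O$ and $\alpha\in(0,1)$. Suppose that $\|g\|_{C^\alpha(B_{d/4}(z))}\le1$ for all $z\in\O\cap B_{1/4}(x_0)$, where $d=\mathrm{dist}(z,\de\O)$. Then $\|g\|_{C^\alpha(\O\cap B_r(x_0))}\le C/\alpha$, where $r,C>0$ depend only on $\O$ and $x_0$.
\end{lemma}

\begin{proof}
Let $e=\nu(x_0)$. For $x\in\O$ near $x_0$ and small $t>0$, we have $B_{t/2}(x+te)\subset\O$. Hence $|g(x+te)-g(\xi)|\le t^\alpha$ whenever $|x+te-\xi|\le t/10$. Summing along the points $x+(9/10)^jte$ gives $|g(x+te)-g(x)|\le Ct^\alpha/\alpha$. For two points $x,y\in\O$ near $x_0$, take $t=10|x-y|$ and pass from $x$ to $y$ through $x+te$ and $y+te$.
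\end{proof}

In each proof below we choose $\gamma$, $\tau$ and $\mu$ satisfying \eqref{eq:gam} and \eqref{eq:tau}, with $\sigma=\gamma-m\le\beta$ when $\gamma>m$. Away from $\de\O$ the estimates follow from Corollary \ref{cor:int}. By compactness, it remains to prove them near a given point $x_0\in\de\O$.

After a fixed dilation about $x_0$, we may assume the following. For every $q\in\de\O\cap B_1(x_0)$, the set $\O$ satisfies the hypotheses of Proposition \ref{prop:exp} in coordinates with origin $q$ and $e_N=\nu(q)$. The function $\psi$ is the local graph function over the tangent plane, multiplied by a cutoff. We may also assume that $\delta$ is the distance to $\de\O$ in $B_1(x_0)$, and that the solution $w$, which is $u$ or $v$, satisfies $\|w\|_{L^2(\O)}+\|f\|_{L^p(\O)}\le1$.

Let $z\in\O\cap B_{1/4}(x_0)$ and $d=\delta(z)$, and let $q$ be a nearest boundary point to $z$. In the coordinates at $q$ we have $z=de_N$, and Corollary \ref{cor:W} gives $P\in\cP_\gamma$ with
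\begin{equation}\label{eq:final}
|P|\le C,\qquad\|(w-P)(z+d\,\cdot)\|_{C^\tau(B_{1/4})}\le Cd^\gamma .
\end{equation}

\begin{proof}[Proof of Theorems \ref{th:1} and \ref{th:3}]
We use case (N) and case (D) respectively. Take
$$
\gamma=\tau=\min(2s-N/p,\,m-\e),\qquad2\mu=\min(\gamma_0,\e,N/p),
$$
where $\gamma_0>0$ is the value of $\gamma$ at $s=s_0$. Then $P$ is constant, and \eqref{eq:final} gives $\|w\|_{C^\gamma(B_{d/4}(z))}\le C$. Lemma \ref{lem:chain} concludes the proof. Since $\mu$ does not depend on $s$, neither do the dilation and the constants.
\end{proof}

In the remaining proofs we take $s_0=s$ and $\mu$ small enough. We write $O(d^\sigma)$ for a function of $y\in B_{1/4}$ whose $C^\sigma$ norm is at most $Cd^\sigma$. If $g(z+dy)=c+O(d^\sigma)$ with a constant $|c|\le C$, then $\|g\|_{C^\sigma(B_{d/4}(z))}\le C$, which is the hypothesis of Lemma \ref{lem:chain}.

\begin{proof}[Proof of Theorem \ref{th:2}]
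We use case (N) with $\gamma=\tau=1+\sigma$. By \eqref{eq:final},
$$
\nabla u(z+dy)=(b,0)+O(d^\sigma).
$$
Lemma \ref{lem:chain} gives the estimate of $\nabla u$, so $u$ is $C^{1,\sigma}$ up to the boundary. We also have $|\nabla u(z)\cdot\nu(q)|\le Cd^\sigma$. Letting $z\to x_0$, so that $q\to x_0$, we get $\de_\nu u(x_0)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:4}]
We use case (D) with $\gamma=m+\sigma$. We take $\tau=\max(m,\sigma)$ for (i), and $\tau=1+\sigma$ for (ii). Then \eqref{eq:final} reads
\begin{equation}\label{eq:v}
v(z+dy)=d^m\big(b(1+y_N)^m+E(y)\big),\qquad|b|\le C,\quad\|E\|_{C^\tau(B_{1/4})}\le Cd^\sigma .
\end{equation}
In particular $\|v\|_{C^m(B_{d/4}(z))}\le C$.

For a.e.\ $x\in B_{d/4}(z)$ we have $\nabla\delta(x)=\nu(\ov x)$, where $\ov x$ is a nearest boundary point to $x$. Since $|\ov x|\le2|x|\le3d$, this gives $|\nabla\delta(x)-e_N|\le Cd^\sigma$. As $\delta(z)=d$, we obtain
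\begin{equation}\label{eq:delta}
\delta(z+dy)=d\big(1+y_N+O(d^\sigma)\big).
\end{equation}
Both $\delta(z+dy)/d$ and $1+y_N$ lie in $[\frac34,\frac54]$, so we may take powers in \eqref{eq:delta}. With \eqref{eq:v}, this gives
$$
(v/\delta^m)(z+dy)=b+O(d^\sigma),
$$
and (i) follows from Lemma \ref{lem:chain}. For (ii) we may also differentiate \eqref{eq:v}, and we find
$$
(\delta^{1-m}\nabla v)(z+dy)=m\,b\,\nu(q)+O(d^\sigma).
$$
Lemma \ref{lem:chain} gives the estimate in (ii). Comparing the last two formulas at $y=0$ and letting $z\to x_0$ gives the identity on $\de\O$.
\end{proof}

\end{document}
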